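\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\title{Severi Degrees, Long-edge Graphs, and Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\numberwithin{equation}{section}

\newcommand{\SN}{\mathcal{N}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SP}{\mathcal{P}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We give a short proof of the linearity theorem of Block, Colley, and Kennedy for long-edge graphs, and of its consequence that each coefficient of the logarithm of the generating series for Severi degrees is eventually quadratic in the degree. The number of orderings of a long-edge graph expands as a sum over partial maps of its edge set. The logarithm retains the connected maps, and a connected map has at most one root.
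\end{abstract}

\maketitle

\section{Introduction} \label{intro}

How many complex plane curves of degree $d$ with $\delta$ nodes, reducible curves included, pass through $d(d+3)/2-\delta$ points in general position? The answer is the Severi degree $N^{d,\delta}$. Di~Francesco and Itzykson \cite{DI} conjectured that for fixed $\delta$ it is eventually a polynomial in $d$. Fomin and Mikhalkin \cite{FM} proved polynomiality for $d\ge 2\delta$, Block \cite{Block} for $d\ge\delta$, and Kleiman and Shende \cite{KS} for $d\ge\lceil\delta/2\rceil+1$.

Our subject is the generating series of these numbers and its formal logarithm,
\[
\SN(d)=\sum_{\delta\ge0}N^{d,\delta}x^\delta,
\qquad
\SQ(d)=\log\SN(d)=\sum_{\delta\ge1}Q^{d,\delta}x^\delta .
\]
Although the polynomial giving $N^{d,\delta}$ has degree $2\delta$, the one giving $Q^{d,\delta}$ is quadratic. (Throughout, \emph{linear} and \emph{quadratic} mean of degree at most one and at most two.) This follows from conjectures of G\"ottsche \cite{Go}, proved geometrically by Tzeng \cite{Tz}; see also \cite{KST}. Block, Colley, and Kennedy \cite{BCK} and, independently, Liu \cite{Liu} found a combinatorial explanation. The number $Q^{d,\delta}$ is a sum of contributions from \emph{long-edge graphs}, and the contribution of a graph varies linearly when the graph is translated.

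We know of two proofs of this linearity theorem. The one in \cite{BCK} rewrites the contribution as a signed count of functions. It cancels most injective functions by a deletion--contraction induction on auxiliary graphs, treats the other functions by a second induction, and ends with a growth estimate. The one in \cite{Liu}, which gives a multivariate statement, passes by reciprocity to a family of words and decomposes them by means of a height function. Later work on toric surfaces and refined invariants \cite{LO, GK, DN} takes the theorem as an input.

The proof given here consists of multiplying out one product. In Section~\ref{leg} we recall long-edge graphs and the product that counts their orderings. In Section~\ref{lin} we write it in the form
\[
\prod_{e\in E}\Bigl(k+\Delta(e)-\sum_{f\in E}a(e,f)\Bigr),
\]
where $E$ is a set of edges and $k$ is the amount of translation. In each term of the expansion, every $e$ either points to some $f$ or contributes a factor $k+\Delta(e)$. The logarithm retains the terms whose arrows connect $E$. This takes at least $|E|-1$ arrows, which leaves at most one factor involving $k$. We obtain linearity (Theorem~\ref{linearity}), together with Liu's multivariate version and a formula for the slope as a sum over rooted trees. In Section~\ref{templates} we deduce quadraticity (Theorem~\ref{quadratic}), and then show that it holds for all $d\ge\delta$, which is the range obtained in \cite{Liu}. As in both earlier proofs, the starting point is the formula of Brugall\'e and Mikhalkin for $N^{d,\delta}$ in terms of floor diagrams. It is stated in Section~\ref{floor}, and it is the only result that we quote without proof.

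The tools are classical. Expanding products of linear forms as sums over maps is a standard approach to the identities of Abel and Hurwitz (see \cite{Pi}), and Gessel \cite{Ge} used the components of such maps to prove multivariate Lagrange inversion. The fact that $n-2$ edges cannot connect $n$ vertices also lies behind \cite[Lemma~3.8]{BCK}, as a remark of Chmutov recorded there makes clear. The summation over templates in Section~\ref{templates} follows \cite{FM, BCK, Liu}. Our contribution is to notice that the count of orderings has the displayed form, with numbers $a(e,f)$ that do not depend on $E$.

\section{Long-edge Graphs} \label{leg}

The objects in this section are those of \cite{BCK}, and we largely keep the notation used there.

\begin{defn}
A \emph{long-edge graph} is a loopless multigraph on the vertices $0,1,2,\dots$ having finitely many edges, each with a positive integer weight $w(e)$, and having no short edges. Here an edge from $u$ to $v>u$ has \emph{length} $l(e)=v-u$, and is \emph{short} if $l(e)=w(e)=1$.
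\end{defn}

We identify a long-edge graph $G$ with its set of edges, so that each subset $E\subseteq G$ is again a long-edge graph. The \emph{multiplicity} and \emph{cogenus} of $G$ are
\[
\mu(G)=\prod_{e\in G}w(e)^2,\qquad \delta(G)=\sum_{e\in G}\bigl(l(e)w(e)-1\bigr).
\]
Let $\alpha(G)$ be the number of permutations of the edges that preserve endpoints and weights. By \emph{interval $i$} we mean $[i,i+1]$, and $w_i(G)$ is the total weight of the edges lying over it. The \emph{reach} of an edge with right endpoint $v$ is $v-1$ if its weight is $1$, and $v$ otherwise. For nonempty $G$, let $r(G)$ be the largest reach of an edge.

\begin{defn} \label{allow}
The graph $G$ is \emph{allowable} for a positive integer $d$ if
\begin{enumerate}
\item every edge has reach at most $d$ (that is, no edge ends beyond $d+1$, and those ending at $d+1$ have weight $1$), and
\item $w_i(G)\le i$ for all $i$.
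\end{enumerate}
\end{defn}

Both conditions pass to subsets of $G$. When they hold, form $\ext_d(G)$ by adding $i-w_i(G)$ short edges over each interval $i\le d$. An \emph{ordering} is a linear order on the vertices and edges of $\ext_d(G)$ in which the vertices appear in their usual order and each edge appears between its endpoints. Let $N^{d,G}$ be $\mu(G)$ times the number of orderings, counted up to permutations of edges having the same endpoints and weight. Put $N^{d,G}=0$ if $G$ is not allowable for $d$. In this language the formula of Brugall\'e and Mikhalkin reads as follows; the translation is carried out in Section~\ref{floor}.

\begin{thm} \label{count}
We have $N^{d,\delta}=\sum_G N^{d,G}$, where $G$ runs over the long-edge graphs of cogenus $\delta$.
\end{thm}

A \emph{distribution} $\Delta$ assigns to each $e\in G$ the index $\Delta(e)$ of an interval over which $e$ lies. It restricts to every $E\subseteq G$, and we let $m_i(E)$ be the number of $e\in E$ with $\Delta(e)=i$. Let $N_*^{d,(G,\Delta)}$ count the orderings that place each $e\in G$ in interval $\Delta(e)$, where now the edges of $G$ are distinguishable but parallel short edges are not. It is $0$ if $G$ is not allowable for $d$. Otherwise, in interval $i$ we insert $m_i(G)$ distinct edges, one at a time, into a row of $i-w_i(G)$ identical ones, and so
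\begin{equation} \label{product}
N_*^{d,(G,\Delta)}=\prod_i\prod_{j=1}^{m_i(G)}\bigl(i-w_i(G)+j\bigr).
\end{equation}
The $\alpha(G)$ permutations act freely on the orderings in which the edges of $G$ are distinguishable. Hence
\begin{equation} \label{NG}
N^{d,G}=\frac{\mu(G)}{\alpha(G)}\sum_\Delta N_*^{d,(G,\Delta)}.
\end{equation}

Moving every edge $k\ge0$ steps to the right produces the \emph{offset} $G[k]$, with the distribution $\Delta[k]=\Delta+k$. For nonempty $G$, the offset is allowable for $d$ as soon as $k\ge\max_i w_i(G)$ and $d\ge k+r(G)$.

\section{Linearity} \label{lin}

For a nonempty long-edge graph $G$, the quantities studied in \cite{BCK} are
\begin{align}
Q_*^{d,(G,\Delta)}&=\sum_{\SP}(-1)^{p-1}(p-1)!\prod_{E\in\SP}N_*^{d,(E,\Delta)}, \label{Qstar}\\
Q^{d,G}&=\frac{\mu(G)}{\alpha(G)}\sum_\Delta Q_*^{d,(G,\Delta)}. \label{QG}
\end{align}
Here $\SP$ runs over the partitions of the set $G$, and $p$ is the number of blocks of $\SP$. They satisfy
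\begin{equation} \label{Qsum}
Q^{d,\delta}=\sum_{\delta(G)=\delta}Q^{d,G}.
\end{equation}
Indeed, a graph with $n$ edges has $n!/\alpha(G)$ different numberings of its edges, so Theorem~\ref{count} and (\ref{NG}) give
\[
\SN(d)=\sum_{n\ge0}\frac1{n!}\sum_{(G,\Delta)}\mu(G)\,x^{\delta(G)}N_*^{d,(G,\Delta)},
\]
where the inner sum is over pairs with edge set $\{1,\dots,n\}$. The factor $\mu(G)x^{\delta(G)}$ is a product over edges. By the rule for multiplying exponential generating series, $(\SN(d)-1)^p$ is therefore given by the same expression with $N_*^{d,(G,\Delta)}$ replaced by $p!\sum_\SP\prod_{E\in\SP}N_*^{d,(E,\Delta)}$, summed over the partitions with $p$ blocks. Multiplying by $(-1)^{p-1}/p$ and summing over $p\ge1$ gives (\ref{Qsum}).

We evaluate (\ref{Qstar}) with the exponential formula (compare \cite[Section~5.1]{St}), in the following form.

\begin{lem} \label{exp}
Let $N$ and $C$ be rational-valued functions on the nonempty subsets of a finite set. Suppose that $N(E)=\sum_\SP\prod_{B\in\SP}C(B)$ for every $E$, where $\SP$ runs over the partitions of $E$. Then $C$ coincides with the function
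\[
Q(E)=\sum_\SP(-1)^{p-1}(p-1)!\prod_{B\in\SP}N(B).
\]
\end{lem}

\begin{proof}
Take commuting variables $t_e$ with $t_e^2=0$. Write $t^E=\prod_{e\in E}t_e$, and $\widehat F=\sum_{E\neq\emptyset}F(E)t^E$ for any function $F$. The coefficient of $t^E$ in $\widehat F^{\,p}$ is $p!\sum_\SP\prod_{B\in\SP}F(B)$, summed over the partitions of $E$ with $p$ blocks. Thus the definition of $Q$ says that
\begin{equation} \label{log}
\widehat Q=\log(1+\widehat N),
\end{equation}
and the hypothesis says that $1+\widehat N=\exp\widehat C$.
\end{proof}

We can now prove the main result, which is \cite[Theorem~3.7]{BCK}.

\begin{thm} \label{linearity}
Let $G$ be a nonempty long-edge graph with a distribution $\Delta$. There is a linear polynomial in $k$, independent of $d$, which equals $Q_*^{d,(G[k],\Delta[k])}$ whenever $G[k]$ is allowable for $d$. The same is true of $Q^{d,G[k]}$.
\end{thm}

\begin{proof}
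Number the edges of $G$ from $1$ to $n$, and for $e,f\in G$ put
\[
a(e,f)=\begin{cases}
0&\text{if $f$ does not lie over interval $\Delta(e)$,}\\
w(f)-1&\text{if $\Delta(f)=\Delta(e)$ and $f\le e$,}\\
w(f)&\text{otherwise.}
\end{cases}
\]
Let $E\subseteq G$. If $e$ is the $j$th of the edges of $E$ assigned to interval $i$, then $\sum_{f\in E}a(e,f)=w_i(E)-j$. Since $E[k]$ is allowable for $d$, formula (\ref{product}) gives
\begin{equation} \label{key}
N_*^{d,(E[k],\Delta[k])}=\prod_{e\in E}\Bigl(k+\Delta(e)-\sum_{f\in E}a(e,f)\Bigr).
\end{equation}

Multiply out this product. A term is specified by a \emph{partial map} on $E$: each $e\in E$ either is a \emph{root}, and contributes the factor $k+\Delta(e)$, or sends an arrow to one $f\in E$ (possibly to itself), and contributes the factor $-a(e,f)$. Call a partial map \emph{connected} if its arrows, with directions ignored, form a connected graph on $E$. Let $C(E)$ be the sum of the terms given by connected maps.

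A partial map on $E$ amounts to a partition of $E$ together with a connected partial map on each block. Its term is the product of their terms, because none of the factors depends on $E$. Thus (\ref{key}) equals $\sum_\SP\prod_{B\in\SP}C(B)$, and Lemma~\ref{exp} gives
\[
Q_*^{d,(G[k],\Delta[k])}=C(G).
\]
A connected partial map on $n$ elements has at least $n-1$ arrows, hence at most one root. Only roots contribute factors involving $k$, so $C(G)$ is linear in $k$. The last assertion follows from (\ref{QG}).
\end{proof}

The proof identifies the linear polynomial. A connected partial map with one root is a tree whose arrows point toward that root. Writing $a(\varphi)$ for the product of $a(e,f)$ over the arrows $e\to f$ of a partial map $\varphi$, we have
\begin{equation} \label{trees}
Q_*^{d,(G[k],\Delta[k])}=(-1)^{n-1}\Bigl(\sum_T a(T)\bigl(k+\Delta(\operatorname{root}T)\bigr)-\sum_U a(U)\Bigr).
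\end{equation}
Here $T$ runs over the rooted trees on the set $G$, and $U$ over the connected maps from $G$ to itself. Since $a(e,f)\ge0$, the slope is computed without cancellation.

\begin{example}
Let edges $1$ and $2$ run from vertex $0$ to vertex $2$ with weight $1$, and let edge $3$ run from vertex $0$ to vertex $1$ with weight $2$. For $\Delta=(1,0,0)$ we have
\[
\bigl(a(e,f)\bigr)=\begin{pmatrix}0&1&0\\1&0&2\\1&0&1\end{pmatrix}.
\]
The trees with $a(T)\ne0$ are
\[
2\to1\leftarrow3,\qquad 2\to3\to1,\qquad 3\to1\to2,\qquad 1\to2\to3,
\]
with $a(T)=1,2,1,2$. The connected maps with $a(U)\neq0$ send $(1,2,3)$ to $(2,1,1)$, $(2,3,1)$, and $(2,3,3)$, with $a(U)=1,2,2$. So (\ref{trees}) equals $3(k+1)+3k-5=6k-2$. The distributions $(0,1,0)$, $(1,1,0)$, and $(0,0,0)$ give $6k-2$, $2k+2$, and $6k-6$. As $\mu(G)/\alpha(G)=2$, we find $Q^{d,G[k]}=40k-16$, in agreement with \cite[Example~3.6]{BCK}.
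\end{example}

\begin{rem} \label{range}
The hypothesis of Theorem~\ref{linearity} can be weakened. Put $c_i(E)=w_i(E)-m_i(E)$. Every edge contributes a nonnegative amount to $c_i$, so $c_i(E)\le c_i(G)$ for $E\subseteq G$. Suppose only that
\[
d\ge k+r(G)\qquad\text{and}\qquad k+i\ge c_i(G)\ \text{ for all } i\ge0 .
\]
If $E[k]$ is not allowable for $d$, then for some $i$ the number $j=w_i(E)-k-i$ satisfies $1\le j\le m_i(E)$. The corresponding factor in (\ref{key}) vanishes, so both sides are $0$. Thus (\ref{key}) holds for every $E$, and (\ref{trees}) remains valid.

The argument is also unchanged if the total weight $k+i$, to which each interval is filled with short edges, is replaced by an arbitrary integer $\beta_i\ge c_i(G)$. A root $e$ then contributes $\beta_{\Delta(e)}$, and the result is linear in the $\beta_i$ jointly. Since every edge of length $1$ over interval $i$ is counted by $m_i(G)$, summing over $\Delta$ gives Liu's multivariate theorem \cite[Theorem~2.12]{Liu} in its full range.
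\end{rem}

\section{Templates and Quadraticity} \label{templates}

\begin{defn}
An edge \emph{covers} the vertices strictly between its endpoints. A nonempty long-edge graph with rightmost endpoint $\ell$ is a \emph{template} if each of the vertices $1,\dots,\ell-1$ is covered.
\end{defn}

A template has an edge at vertex $0$, so an offset $\Gamma[k]$ of a template determines both $\Gamma$ and $k$. There are finitely many templates of cogenus $\delta$: such a graph has at most $\delta$ edges, each with $l(e)w(e)\le\delta+1$, and $\ell$ is at most the sum of their lengths.

The next statement is \cite[Proposition~4.4]{BCK}. We prove it by the usual argument for the vanishing of mixed cumulants of independent variables.

\begin{prop} \label{vanish}
Unless the nonempty graph $G$ is an offset of a template, $Q_*^{d,(G,\Delta)}=0$ for all $d$ and $\Delta$.
\end{prop}

\begin{proof}
Some vertex strictly between the leftmost and rightmost endpoints of $G$ is not covered. It separates $G$ into nonempty sets $L$ and $R$ that lie over no common interval. Put $N(E)=N_*^{d,(E,\Delta)}$, so that $N(\emptyset)=1$. By Definition~\ref{allow} and (\ref{product}), we have $N(E)=N(E\cap L)\,N(E\cap R)$ for all $E\subseteq G$. Hence $1+\widehat N$ is the product of a polynomial in the variables of $L$ and a polynomial in the variables of $R$, each with constant term $1$. Its logarithm (\ref{log}) is the sum of their logarithms, and so does not contain $t^G$.
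\end{proof}

\begin{thm} \label{quadratic}
For each $\delta\ge1$ there is a quadratic polynomial in $d$ which equals $Q^{d,\delta}$ for all sufficiently large $d$.
\end{thm}

\begin{proof}
By (\ref{Qsum}) and Proposition~\ref{vanish},
\[
Q^{d,\delta}=\sum_\Gamma\sum_{k\ge0}Q^{d,\Gamma[k]},
\]
where $\Gamma$ runs over the finitely many templates of cogenus $\delta$. Fix $\Gamma$, and let $r=r(\Gamma)$. If $k>d-r$, some edge of $\Gamma[k]$ has reach greater than $d$. No block containing that edge is allowable, so $Q^{d,\Gamma[k]}=0$. If $k\le d-r$, every subset of $\Gamma[k]$ satisfies condition (1) of Definition~\ref{allow}. Neither condition (2) nor (\ref{product}) involves $d$, so $Q^{d,\Gamma[k]}$ is a number $q(k)$ independent of $d$.

By Theorem~\ref{linearity}, there is a $k_0\ge0$ such that $q(k)$ is linear for $k\ge k_0$. The inner sum $\sum_{k=0}^{d-r}q(k)$ is therefore quadratic in $d$ for $d\ge k_0+r-1$.
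\end{proof}

This completes the proof of the theorems of \cite{BCK}. One further estimate, a variant of \cite[Lemma~4.2]{LO}, recovers the threshold of \cite{Block} and \cite{Liu}.

\begin{prop}
The polynomial of Theorem~\ref{quadratic} equals $Q^{d,\delta}$ for all $d\ge\delta$.
\end{prop}

\begin{proof}
We must show that $k_0=\delta+1-r$ will do in the preceding proof. Let $\ell$ be the rightmost endpoint of $\Gamma$, so that $r$ is $\ell-1$ or $\ell$. Fix a distribution and write $c_j=c_j(\Gamma)$. These numbers are nonnegative and add up to $\delta$. We claim that
\[
\sum_{j>i}c_j\ge r-1-i\qquad\text{for } 0\le i<\ell .
\]
This is clear for $i=\ell-1$, so let $i\le\ell-2$. An edge $e$ lying over $s\ge1$ of the intervals $i+1,\dots,\ell-1$ contributes at least $s\,w(e)-1\ge(s-1)+(w(e)-1)$ to the sum, and it covers $s-1$ of the vertices $i+2,\dots,\ell-1$. All of these vertices are covered, so the sum is at least $\ell-2-i$. If $r=\ell$, then one of these edges has weight at least $2$, and the bound improves by $1$. This proves the claim.

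It follows that $c_i\le k_0+i$ for $0\le i<\ell$, and in particular that $k_0\ge0$. Since $c_i=0$ for $i\ge\ell$, Remark~\ref{range} shows that $q(k)$ is linear for $k\ge k_0$.
\end{proof}

\begin{example}
Each template of cogenus $1$ is a single edge, and has $r=k_0=1$ and $q(0)=0$. For $k\ge1$, formula (\ref{trees}) gives $q(k)=k+(k+1)$ for the edge of length $2$, and $q(k)=4(k-1)$ for the edge of weight $2$. We recover Steiner's formula
\[
N^{d,1}=Q^{d,1}=\sum_{k=1}^{d-1}(6k-3)=3(d-1)^2 .
\]
\end{example}

\section{From Floor Diagrams to Long-edge Graphs} \label{floor}

It remains to state the result on which Theorem~\ref{count} rests, and to translate it as in \cite{FM} and \cite{BCK}.

A \emph{labeled floor diagram} $\SD$ of degree $d$ is a multigraph on $1,\dots,d$, not necessarily connected, whose edges have positive integer weights and are directed from smaller to larger vertices. At each vertex $v$ the \emph{divergence} $\dv(v)$, which is the outgoing weight minus the incoming weight, must be at most $1$. The multiplicity is $\mu(\SD)=\prod_e w(e)^2$. If the components have $d_j$ vertices and first Betti numbers $g_j$, then the cogenus is
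\[
\sum_j\Bigl(\binom{d_j-1}{2}-g_j\Bigr)+\sum_{j<j'}d_jd_{j'}=\binom d2-|\SD|,
\]
where $|\SD|$ is the number of edges.

To \emph{mark} $\SD$, attach $1-\dv(v)$ new vertices to each $v$ by edges directed away from $v$, and subdivide each original edge by a new vertex. Then extend the order of $1,\dots,d$ to a linear order on all the vertices, in such a way that every edge is directed from a smaller vertex to a larger one. Let $\nu(\SD)$ be the number of markings, up to automorphisms of the weighted graph that fix $1,\dots,d$.

\begin{thm}[{Brugall\'e--Mikhalkin \cite{BM}; see \cite[Theorem~1.6 and Corollary~1.9]{FM}}] \label{BMthm}
We have $N^{d,\delta}=\sum_{\SD}\mu(\SD)\nu(\SD)$, where $\SD$ runs over the labeled floor diagrams of degree $d$ and cogenus $\delta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{count}]
Given $\SD$, join each vertex $v$ to a new vertex $d+1$ by $1-\dv(v)$ edges of weight $1$. This adds $d$ edges, because the divergences sum to zero. We obtain, exactly once, each weighted graph on $1,\dots,d+1$ that has divergence $1$ at $1,\dots,d$ and whose edges at $d+1$ have weight $1$. The divergence condition says that the total weight over interval $i$ is $i$ for $0\le i\le d$. So these graphs are precisely the graphs $\ext_d(G)$ with $G$ allowable for $d$, and $G$ is recovered by deleting the short edges.

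Under this bijection $\mu(G)=\mu(\SD)$. Since $l(e)w(e)-1=0$ for a short edge, we may compute $\delta(G)$ in $\ext_d(G)$, and we find
\[
\delta(G)=\sum_{i=1}^d i-\bigl(|\SD|+d\bigr)=\binom d2-|\SD| .
\]
Finally, the new vertices of a marking correspond to the edges of $\ext_d(G)$. This identifies markings with orderings and respects the two notions of equivalence. Hence $N^{d,G}=\mu(\SD)\nu(\SD)$, and Theorem~\ref{BMthm} gives the result.
\end{proof}

\end{document}
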